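\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\title[A short proof of entropic well-posedness]{A short proof of entropic well-posedness for the 1D Euler-Poisson-alignment system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euler-Poisson-alignment system, scalar balance law, entropy solution, monotone rearrangement, sticky particle dynamics}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\dd{\mathrm{d}}
\def\pa{\partial}
\def\A{\mathsf{A}}
\def\K{\mathcal{K}}
\def\Z{\mathcal{Z}}
\def\tM{\widetilde{M}}
\def\tX{\widetilde{X}}
\def\ta{\widetilde{a}}
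\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\begin{abstract}
Leslie and Tan select weak solutions of the one-dimensional pressureless Euler-Poisson-alignment system through a nonlocal scalar balance law with time-dependent flux. We give a short, self-contained proof of their existence, uniqueness and stability theorem for this law. Written for the inverse of the distribution function and tested with $x$ and $x^2$, the entropy inequalities give a variational inequality, from which stability follows. They are also satisfied exactly by a scheme that alternates free motion with sorting, which gives existence. The proof uses no doubling of variables, BV chain rule, front tracking or semigroup theory. It needs no regularity of the flux in time, and it yields stability in every Wasserstein distance.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{Euler-Poisson-alignment (EPA) system} on the line,
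\begin{equation}\label{eq:EPA}
\begin{cases}
\,\pa_t\rho+\pa_x(\rho u)=0,\\
\,\pa_t(\rho u)+\pa_x(\rho u^2)=\kappa(\sgn*\rho)\rho+\displaystyle\int_\R\phi(x-y)\big(u(y)-u(x)\big)\rho(x)\rho(y)\,\dd y,
\end{cases}
\end{equation}
for a probability measure $\rho$ and a velocity $u$. The Poisson force attracts if $\kappa<0$ and repels if $\kappa>0$. Throughout, the \emph{communication protocol} $\phi$ is even, nonnegative and locally integrable, so that
\[
\Phi(x)\triangleq\int_0^x\phi(y)\,\dd y
\]
is odd, nondecreasing and continuous.

Smooth solutions of \eqref{eq:EPA} can break down in finite time \cite{ELT,CCTT}, and weak solutions need not be unique. For the force-free system, Brenier and Grenier \cite{BG} selected a weak solution by imposing entropy conditions on the distribution function of $\rho$. Nguyen and Tudorascu \cite{NT} carried this idea over to the Poisson force, and Leslie and Tan \cite{LT23} to the alignment force. In \cite{LT26}, Leslie and Tan treat the two forces together. They associate to $M(x,t)=-\frac12+\rho_t((-\infty,x])$ the scalar balance law
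\begin{equation}\label{eq:M}
\pa_tM+\pa_x\big(\A(M,t)\big)=(\phi*M)\,\pa_xM,\qquad M(x,0)=M^0(x),
\end{equation}
where $\A(m,t)=A(m)+\kappa tm^2$ and $A$ encodes the initial velocity.

Their main result \cite[Theorem 3.1]{LT26} states that, for a general time-dependent Lipschitz flux, \eqref{eq:M} has a unique entropy solution, which is $L^1$-stable with respect to $M^0$ and $\A$. Stability is proved there by Kruzkov's doubling of variables, with a BV chain rule estimate from \cite{LT23} and a separate estimate for the time dependence of the flux. The subsequent work \cite{AL} on unidirectional flows also doubles variables. For existence, \cite{LT26} appeals to front tracking, and works out the attractive case by means of sticky particles.

A second line of work takes as its unknown the inverse $X$ of $M$, which evolves in the cone of nondecreasing functions. For $\phi=0$ and a time-independent flux, Bolley, Brenier and Loeper \cite{BBL} proved that this evolution is contractive in every $L^p$. Brenier \cite{B09} described it by a variational inequality in $L^2$ and obtained $L^p$ stability with respect to the flux. The same cone underlies the theory of sticky particles in \cite{NS,BGSW}. Closest to our setting, Galtung \cite{G} constructed an $L^2$ gradient flow for \eqref{eq:EPA} with $\kappa=0$ and showed that it yields an entropy solution of \eqref{eq:M}. Carrillo and Galtung \cite{CG}, extending \cite{BCDP}, showed that the two notions of solution agree for Euler-Poisson systems, by matching Oleinik's condition with a description of the normal cone. These comparisons draw on both the theory of maximal monotone operators and the existing theory of entropy solutions.

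Our aim is to prove the theorem of \cite{LT26} without either theory. One application of Fubini's theorem turns the entropy inequalities into a family of inequalities for $X$, indexed by a nondecreasing function of mass and a nondecreasing function of position (Lemma~\ref{lem:E}). Both halves of the theorem are read off from this family.
\begin{itemize}
\item \emph{Uniqueness and stability.} The test functions $x$ and $x^2$ show that every entropy solution satisfies a variational inequality (Lemma~\ref{lem:VI}). Two solutions are then compared by adding their variational inequalities.
\item \emph{Existence.} Sorting increases the integral of a product of nondecreasing functions of mass and position. Hence a scheme that moves the mass freely and then sorts it satisfies the whole family with no error term, whatever the shape of the flux.
\end{itemize}

Several ingredients are borrowed. The form of the variational inequality and the scheme, known as transport-collapse, are due to Brenier \cite{B84,B09} when $\phi=0$. The symmetrization that gives the alignment term a sign appears, in its $L^2$ form, in \cite{G}. Passing from $L^2$ to other convex costs through an order-preserving perturbation is a classical device; compare \cite{BC,NS}. What we add, and have not found elsewhere, is the direct passage from the distributional entropy inequalities to the variational inequality. It requires no analysis of shocks and no prior uniqueness theorem, and it allows these ingredients to replace Kruzkov's method altogether.

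Section~\ref{sec:law} recalls the entropy conditions and rewrites them in terms of $X$. The theorem is stated in Section~\ref{sec:unique}, where uniqueness and stability are proved, and Section~\ref{sec:exist} completes its proof. Section~\ref{sec:sticky}, which is not needed for the theorem, recovers the results of \cite{LT26} on sticky particles. We do not revisit the reconstruction of $(\rho,u)$ from $M$, for which see \cite{LT23,LT26}.

\section{The scalar balance law}\label{sec:law}

Let $I\triangleq(-\frac12,\frac12)$. We write $\|\cdot\|_p$ for the norm of $L^p(I)$ and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(I)$. A \emph{flux} is a function $\A:\bar I\times[0,T]\to\R$, measurable in $t$, such that
\[
\|\A\|_{\Lip(T)}\triangleq\sup_{0\le t\le T}|\A(\cdot,t)|_{\Lip}<\infty.
\]
Thus $a\triangleq\pa_m\A$ is jointly measurable and $|a|\le\|\A\|_{\Lip(T)}$. As in \cite{LT23,LT26}, the expression $\phi*M$ stands for $\Phi*\pa_xM$.

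\subsection{Entropy conditions}
We use the notion of solution of \cite{LT26}. An \emph{entropy pair} consists of a convex Lipschitz function $\eta$ on $\bar I$ and a function $q(m,t)$ with $\pa_mq=\eta'a$.

\begin{definition}\label{def:sol}
A measurable function $M:\R\times[0,T]\to\bar I$ is an \emph{entropy solution} if:
\begin{enumerate}
\item[(i)] $M$ is nondecreasing in $x$, and for some $R>0$ we have $M(\pm x,t)=\pm\frac12$ whenever $x\ge R$;
\item[(ii)] for every entropy pair and every nonnegative $\zeta\in C_c^\infty(\R\times(0,T))$,
\begin{equation}\label{eq:entropy}
\int_0^T\!\!\int_\R\Big[\eta(M)\pa_t\zeta+q(M,t)\pa_x\zeta+\zeta\,(\phi*M)\,\pa_x\big(\eta(M)\big)\Big]\dd x\,\dd t\ge0.
\end{equation}
\end{enumerate}
It has initial data $M^0$ if $\|M(t)-M^0\|_{L^1(\R)}\to0$ as $t\to0$ outside a null set.
\end{definition}

As usual, solutions that agree almost everywhere are identified. No continuity in time is assumed. Lemma~\ref{lem:VI} will provide a representative that is continuous in time for the $L^1$ distance, and estimates at a fixed time refer to that representative.

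\subsection{Key quantities}
Let $\K$ be the set of bounded nondecreasing functions on $I$. Suppose that $M$ is measurable and satisfies (i), and take it right-continuous in $x$. Its generalized inverse $X(m,t)\triangleq\inf\{x:M(x,t)\ge m\}$, $m\in I$, satisfies
\begin{equation}\label{eq:inverse}
X(m,t)\le x\iff m\le M(x,t).
\end{equation}
Hence $X$ is measurable, $|X|\le R$, and $X(t)\in\K$. Conversely, every bounded measurable $X$ with $X(t)\in\K$ arises in this way, up to its values at jumps, from $M(x,t)=-\frac12+|\{m:X(m,t)\le x\}|$. For two such pairs,
\begin{equation}\label{eq:area}
\|M(t)-\tM(t)\|_{L^1(\R)}=\|X(t)-\tX(t)\|_1,
\end{equation}
because both sides equal the area between the two graphs. We define the alignment term and the \emph{free velocity} by
\[
B[X](m)\triangleq\int_I\Phi\big(X(m)-X(m')\big)\dd m',\qquad U(t)\triangleq a(t)-B[X(t)].
\]
Note that $|U|\le\|\A\|_{\Lip(T)}+\Phi(2R)$. Finally, let $\Z$ be the set of smooth functions $Z(x,t)$ on $\R\times[0,T]$ that are nondecreasing in $x$ and vanish for $t$ near $0$ and $T$.

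\begin{lemma}\label{lem:E}
The function $M$ is an entropy solution if and only if
\begin{equation}\label{eq:E}
\int_0^T\!\!\int_IY(m)\Big[\pa_tZ(X,t)+U\,\pa_xZ(X,t)\Big]\dd m\,\dd t\le0\qquad\text{for all }Y\in\K,\ Z\in\Z.
\end{equation}
\end{lemma}

\begin{proof}
The derivatives $Y=\eta'$ of convex Lipschitz functions are exactly the elements of $\K$. Adding a constant to $\eta$, or a function of $t$ to $q$, does not change \eqref{eq:entropy}. We may therefore assume that both vanish at $m=-\frac12$. By \eqref{eq:inverse},
\[
\eta(M(x,t))=\int_IY\,\mathbf 1_{\{X\le x\}}\,\dd m,\qquad q(M(x,t),t)=\int_IYa\,\mathbf 1_{\{X\le x\}}\,\dd m.
\]
In particular, $\pa_x(\eta(M))$ is the image of the measure $Y\dd m$ under $X(t)$. The case $Y=1$ gives $(\phi*M)(X,t)=B[X]$. Given $\zeta$, put $Z_\zeta(x,t)\triangleq-\int_x^\infty\zeta(y,t)\,\dd y$, which belongs to $\Z$. By Fubini's theorem, the three terms in \eqref{eq:entropy} equal
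\[
-\iint Y\,\pa_tZ_\zeta(X,t)\,\dd m\,\dd t,\qquad-\iint Ya\,\pa_xZ_\zeta(X,t)\,\dd m\,\dd t,\qquad\iint YB[X]\,\pa_xZ_\zeta(X,t)\,\dd m\,\dd t.
\]
So \eqref{eq:entropy} is precisely \eqref{eq:E} for $Z=Z_\zeta$.

For a general $Z\in\Z$, take $\zeta=\gamma(x)\pa_xZ$, where $0\le\gamma\in C_c^\infty(\R)$ equals $1$ on $[-R,R]$. On that interval $Z-Z_\zeta$ depends on $t$ alone and vanishes near $0$ and $T$, so it contributes nothing to \eqref{eq:E}.
\end{proof}

\section{Uniqueness and stability}\label{sec:unique}

We can now state the well-posedness theorem.

\begin{theorem}\label{thm:main}
Let $T>0$ and let $\A$ be a flux. Let $M^0$ be nondecreasing, with $M^0(\pm x)=\pm\frac12$ for $x\ge R^0$. Then \eqref{eq:M} has exactly one entropy solution $M$, and $M\in BV(\R\times[0,T])$. If $\tM$ is the entropy solution for another such pair $(\tM^0,\widetilde\A)$, then for all $t\in[0,T]$ and $1\le p\le\infty$ the generalized inverses satisfy
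\begin{equation}\label{eq:Lp}
\|X(t)-\tX(t)\|_p\le\|X^0-\tX^0\|_p+\int_0^t\|a(\tau)-\ta(\tau)\|_p\,\dd\tau,
\end{equation}
where $\ta=\pa_m\widetilde\A$. In particular,
\begin{equation}\label{eq:L1}
\|M(t)-\tM(t)\|_{L^1(\R)}\le\|M^0-\tM^0\|_{L^1(\R)}+t\,\|\A-\widetilde\A\|_{\Lip(T)}.
\end{equation}
\end{theorem}

In this section we prove \eqref{eq:Lp} for any two entropy solutions. By \eqref{eq:area}, the case $p=1$ gives \eqref{eq:L1}, and hence uniqueness. We use Lebesgue's differentiation theorems for maps from an interval into a separable Hilbert space: almost every point is a Lebesgue point of a bounded measurable map, and a Lipschitz map is differentiable almost everywhere (see, e.g., \cite[Appendix]{Brezis}).

\begin{lemma}\label{lem:VI}
Let $M$ be an entropy solution. After a modification on a null set of times, $X:[0,T]\to L^2(I)$ is Lipschitz, and for almost every $t$,
\begin{equation}\label{eq:VI}
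\big\langle\dot X(t)-U(t),\,X(t)-Y\big\rangle\le0\qquad\text{for all }Y\in\K.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\chi\in C_c^\infty(0,T)$. Choosing $Z=\chi(t)x$ in \eqref{eq:E} gives, in the sense of distributions,
\[
\frac{\dd}{\dd t}\langle X,Y\rangle\ge\langle U,Y\rangle.
\]
Since both $1$ and $-1$ belong to $\K$, \eqref{eq:E} is an equality when $Y=1$. This equality extends to differences of elements of $\Z$, such as $\frac12\chi x^2=\chi\,(x^3+\frac12x^2+x)-\chi\,(x^3+x)$. Therefore
\[
\frac{\dd}{\dd t}\,\frac12\|X\|_2^2=\langle U,X\rangle.
\]
Let $E$ be the set of Lebesgue points of $X:(0,T)\to L^2(I)$. It has full measure and does not depend on $Y$. Subtracting the first relation from the second and integrating, we find, for all $s<t$ in $E$ and all $Y\in\K$,
\begin{equation}\label{eq:EVI}
\frac12\|X(t)-Y\|_2^2-\frac12\|X(s)-Y\|_2^2\le\int_s^t\langle U,X-Y\rangle\,\dd\tau.
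\end{equation}

Let $d$ be the supremum of $\|X(\tau)-X(s)\|_2$ over $\tau\in E\cap[s,t]$. Applying \eqref{eq:EVI} with $Y=X(s)$ on each interval $[s,\tau]$ gives $\frac12d^2\le(t-s)\,d\,\sup|U|$. Hence $\|X(t)-X(s)\|_2\le2(t-s)\sup|U|$. So $X|_E$ has a Lipschitz extension to $[0,T]$, whose values are still nondecreasing and bounded by $R$. For this extension, \eqref{eq:EVI} holds for all $s<t$. Dividing by $t-s$ and letting $s\uparrow t$, we obtain \eqref{eq:VI} at every Lebesgue point of $U$ at which $X$ is differentiable.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Lp}]
Take the Lipschitz representatives of $X$ and $\tX$. By \eqref{eq:area}, they start from $X^0$ and $\tX^0$. Let $R$ bound both, and set $D\triangleq X-\tX$. Given a convex $c\in C^2(\R)$, choose $\lambda>0$ with $\lambda c''\le1$ on $[-2R,2R]$. Then $x-\lambda c'(x-y)$ and $y+\lambda c'(x-y)$ are nondecreasing in each of $x,y\in[-R,R]$. Consequently, at each time,
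\[
Y\triangleq X-\lambda c'(D)\in\K,\qquad\widetilde Y\triangleq\tX+\lambda c'(D)\in\K.
\]
Use $Y$ in \eqref{eq:VI} for $X$, use $\widetilde Y$ in \eqref{eq:VI} for $\tX$, and add. The Lipschitz function $F(t)\triangleq\int_Ic(D)\,\dd m$ then satisfies, for almost every $t$,
\[
F'=\langle\dot D,c'(D)\rangle\le\langle a-\ta,c'(D)\rangle-\big\langle B[X]-B[\tX],c'(D)\big\rangle.
\]
Write $\Delta f\triangleq f(m)-f(m')$. Since $\Phi$ is odd,
\[
\big\langle B[X]-B[\tX],c'(D)\big\rangle=\frac12\iint_{I\times I}\big(\Phi(\Delta X)-\Phi(\Delta\tX)\big)\,\Delta\big(c'(D)\big)\,\dd m\,\dd m'.
\]
As $\Phi$ and $c'$ are nondecreasing, each factor in the integrand either vanishes or has the sign of $\Delta X-\Delta\tX=\Delta D$. The integral is thus nonnegative, and $F'\le\langle a-\ta,c'(D)\rangle$.

For $1\le p<\infty$ take $c(r)=(r^2+\varepsilon^2)^{p/2}$, so that $|c'|\le p\,c^{1-1/p}$. H\"older's inequality gives $(F^{1/p})'\le\|a-\ta\|_p$. Integrating and letting $\varepsilon\to0$ proves \eqref{eq:Lp}. The case $p=\infty$ follows by letting $p\to\infty$.
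\end{proof}

\begin{remark}[Comparison with the original statement]
Theorem 3.1 of \cite{LT26} consists of existence, uniqueness, $BV$ regularity and \eqref{eq:L1}, under the additional hypothesis $\|\pa_t\A\|_{\Lip(T)}<\infty$. That hypothesis serves to compare the flux at the two times created by doubling variables, so it has no role here. The left side of \eqref{eq:Lp} is the $p$-Wasserstein distance between $\pa_xM(t)$ and $\pa_x\tM(t)$.
\end{remark}

\section{Existence}\label{sec:exist}

For a bounded measurable function $f$ on $I$, let $f^*\in\K$ be its nondecreasing rearrangement, that is, the nondecreasing function with the same distribution as $f$. Rearrangement preserves order, fixes $\K$, and satisfies $(g\circ f)^*=g\circ f^*$ for continuous nondecreasing $g$. We also need the Hardy-Littlewood inequality
\begin{equation}\label{eq:HL}
\langle Y,f\rangle\le\langle Y,f^*\rangle,\qquad Y\in\K.
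\end{equation}
After adding constants and decomposing $Y$ and $f$ into level sets, this is the evident bound $|S\cap(\alpha,\frac12)|\le\min\{|S|,\frac12-\alpha\}$ for $S\subset I$.

\begin{proof}[Proof of existence in Theorem \ref{thm:main}]
Assume until Step 3 that $\Phi$ is bounded, and put $V\triangleq\|\A\|_{\Lip(T)}+\sup|\Phi|$.

\smallskip\noindent\emph{Step 1: Moving and sorting.}
Let $h=T/n$ and $t_k=kh$. Starting from $X^h(0)=X^0$, define for $t_k\le t<t_{k+1}$
\[
U^h(t)\triangleq a(t)-B[X^h(t_k)],\qquad X^h(t)\triangleq X^h(t_k)+\int_{t_k}^tU^h(\tau)\,\dd\tau,
\]
and then set $X^h(t_{k+1})\triangleq\big(X^h(t_{k+1}-)\big)^*$. Let $Y\in\K$ and $Z\in\Z$. The function $t\mapsto\langle Y,Z(X^h(t),t)\rangle$ vanishes at $0$ and $T$ and is Lipschitz between the times $t_k$. Its jumps are nonnegative, by \eqref{eq:HL} with $f=Z(X^h(t_k-),t_k)$. So the integral of its pointwise derivative is nonpositive:
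\begin{equation}\label{eq:Eh}
\int_0^T\!\!\int_IY\Big[\pa_tZ(X^h,t)+U^h\,\pa_xZ(X^h,t)\Big]\dd m\,\dd t\le0.
\end{equation}

\smallskip\noindent\emph{Step 2: Passing to the limit.}
Since $|U^h|\le V$, we have
\[
X^h(t_k)-Vh\le X^h(t)\le X^h(t_k)+Vh
\]
for $t_k\le t<t_{k+1}$. Both bounds belong to $\K$, so they survive the rearrangement and hold at $t=t_{k+1}$ as well. Let $\widehat X^h$ be the piecewise affine interpolant in time of the values $X^h(t_k)$. It is a $V$-Lipschitz curve in the set $\{Y\in\K:|Y|\le R^0+VT\}$, which is compact in $L^2(I)$ by Helly's selection theorem. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C([0,T];L^2(I))$, and almost everywhere on $I\times(0,T)$. The limit is a $V$-Lipschitz curve $X$ in the same set, with $X(0)=X^0$.

For $t_k\le t<t_{k+1}$, both $X^h(t)$ and $X^h(t_k)$ are uniformly within $2Vh$ of $\widehat X^h(t)$. Hence $X^h\to X$ and, as $\Phi$ is continuous, $U^h\to a-B[X]$, boundedly and almost everywhere. Thus \eqref{eq:Eh} becomes \eqref{eq:E} in the limit. By Lemma~\ref{lem:E}, the corresponding $M$ is an entropy solution.

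By \eqref{eq:area}, $\|M(t)-M(s)\|_{L^1(\R)}\le V|t-s|$. So $M$ has initial data $M^0$, and $\pa_tM$ is a finite measure. Also, $\pa_xM$ is a nonnegative measure of total mass $T$. Therefore $M\in BV(\R\times[0,T])$.

\smallskip\noindent\emph{Step 3: Unbounded $\Phi$.}
Put $R\triangleq R^0+T\|\A\|_{\Lip(T)}$ and construct $X$ for the protocol $\phi\mathbf 1_{[-2R,2R]}$. The pair $\tX=0$, $\ta=0$ satisfies \eqref{eq:E} for this protocol, so \eqref{eq:Lp} with $p=\infty$ gives $|X|\le R$. Then $B[X]$ involves $\Phi$ only on $[-2R,2R]$, where it has not been changed. Hence $X$ satisfies \eqref{eq:E} for the original protocol.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{The sticky particle dynamics}\label{sec:sticky}

Lemma~\ref{lem:E} also decides quickly when sticky particles produce the entropy solution. The statements below are due to Leslie and Tan \cite[Sections 4--6]{LT26}. Our argument adapts the observation of \cite{NS,BGSW} that the normal cone to $\K$ grows along a sticky trajectory.

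\subsection{Collision rules and basic properties}
Take masses $m_1,\dots,m_N>0$ with sum $1$, positions $x_1^0<\dots<x_N^0$ and velocities $v_i^0$. (Particles that coincide initially are merged beforehand.) Between collisions, the particle version of \eqref{eq:EPA} can be written as
\begin{equation}\label{eq:particles}
\dot x_i=v_i,\qquad\frac{\dd}{\dd t}\Big(v_i+\sum_{j}m_j\Phi(x_i-x_j)\Big)=\kappa\sum_jm_j\sgn(x_i-x_j).
\end{equation}
Particles that meet take their mass-weighted mean velocity and remain together. After one integration, \eqref{eq:particles} is a first-order system with continuous right side, in which the $\Phi$ term pulls the outermost particles inward. So trajectories exist on $[0,T]$ and are piecewise $C^1$, with at most $N-1$ collision times.

Let $\theta_i\triangleq-\frac12+\sum_{j\le i}m_j$. Let $A_N$ be continuous on $\bar I$, with slope $v_i^0+\sum_jm_j\Phi(x_i^0-x_j^0)$ on $(\theta_{i-1},\theta_i)$, and put
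\[
\A_N(m,t)\triangleq A_N(m)+\kappa tm^2,\qquad M_N(x,t)\triangleq-\frac12+\sum_im_i\mathbf 1_{\{x_i(t)\le x\}}.
\]
The inverse $X$ of $M_N$ equals $x_i(t)$ on $(\theta_{i-1},\theta_i)$. Consider the defect
\[
w\triangleq U-\dot X=A_N'+2\kappa tm-B[X]-\dot X,
\]
which vanishes at $t=0$. Since $\int_0^T\frac{\dd}{\dd t}Z(X,t)\,\dd t=0$ for each $m$, condition \eqref{eq:E} reads
\begin{equation}\label{eq:Ew}
\int_0^T\!\!\int_IY\,w\,\pa_xZ(X,t)\,\dd m\,\dd t\le0\qquad\text{for all }Y\in\K,\ Z\in\Z.
\end{equation}
A \emph{cluster} at time $s$ is a maximal interval $J=(\alpha,\beta)$ on which $X(s)$ is constant. For its particles, the last sum in \eqref{eq:particles} equals $(\alpha+\frac12)-(\frac12-\beta)=\alpha+\beta$. Hence, on $J$,
\begin{equation}\label{eq:w}
\begin{aligned}
\pa_sw&=\kappa(2m-\alpha-\beta)&&\text{between collisions},\\
w(s+)-w(s-)&=\dot X(s-)-\dot X(s+)&&\text{at a collision time}.
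\end{aligned}
\end{equation}

\subsection{Attractive regime}

\begin{theorem}\label{thm:attractive}
If $\kappa\le0$, then $M_N$ is the entropy solution of \eqref{eq:M} with flux $\A_N$ and initial data $M_N(0)$.
\end{theorem}

\begin{proof}
Both right sides in \eqref{eq:w} are nonincreasing on $J$ and have mean zero there. This is clear for the first. For the second, $X(s-\delta)-X(s)$ is nondecreasing on $J$ for $\delta>0$, so $\dot X(s-)$ is nonincreasing there, and $\dot X(s+)$ is its mean. Any such function $g$ is nonnegative to the left and nonpositive to the right of some $\mu\in J$. Thus
\[
\int_JYg\,\dd m=\int_J\big(Y-Y(\mu)\big)g\,\dd m\le0,\qquad Y\in\K.
\]
Fix a time $t$ at which no collision occurs. By stickiness, the weight $\pa_xZ(X(t),t)\ge0$ is constant on every cluster of every time $s\le t$. Therefore
\[
s\mapsto\int_IY\,w(s)\,\pa_xZ(X(t),t)\,\dd m
\]
is nonincreasing on $[0,t]$. It vanishes at $s=0$, so it is nonpositive at $s=t$. This proves \eqref{eq:Ew}.
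\end{proof}

\begin{corollary}
Let $\kappa\le0$, let $A$ be Lipschitz, and let $M$ be the entropy solution with flux $A(m)+\kappa tm^2$ and data $M^0$. Choose particle data such that $A_N$ interpolates $A$ at the points $\theta_i$, $A_N\to A$ uniformly, and $\|M_N(0)-M^0\|_{L^1(\R)}\to0$. Then
\[
\sup_{0\le t\le T}\|M_N(t)-M(t)\|_{L^1(\R)}\le\|M_N(0)-M^0\|_{L^1(\R)}+T\|A_N'-A'\|_1\longrightarrow0.
\]
\end{corollary}

\begin{proof}
The inequality follows from Theorem~\ref{thm:attractive}, \eqref{eq:area}, and \eqref{eq:Lp} with $p=1$. The function $A_N'$ is the orthogonal projection of $A'$ onto the step functions with breakpoints $\theta_i$. It is therefore bounded in $L^2(I)$, and it converges weakly to $A'$ because $A_N\to A$ uniformly. Hence
\[
\|A_N'-A'\|_1^2\le\|A_N'-A'\|_2^2=\langle A'-A_N',A'\rangle\to0.\qedhere
\]
\end{proof}

\subsection{Repulsive regime}

\begin{theorem}
If $\kappa>0$, then $M_N$ violates the entropy inequalities for the flux $\A_N$.
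\end{theorem}

\begin{proof}
Before the first collision, \eqref{eq:w} gives $w=\kappa t(2m-\theta_{i-1}-\theta_i)$ on $(\theta_{i-1},\theta_i)$. Hence
\[
\int_Im\,w\,\dd m=\frac{\kappa t}{6}\sum_im_i^3>0.
\]
So \eqref{eq:Ew} fails for $Y(m)=m$ and $Z=\chi(t)x$, where $\chi\ge0$ is any nonzero test function supported before the first collision.
\end{proof}

\end{document}
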